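\documentclass[reprint,amsmath,amssymb,prd]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Anisotropic Lorentz invariance violation in long-baseline neutrino experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fit to reactor data recently favored anisotropic Lorentz invariance violation (LIV) at $1.9\sigma$, with $\A^{C(0)}_{31}=2.43\times10^{-17}$~MeV. This coefficient causes no sidereal modulation, but its phase grows with the distance travelled along the Earth's axis. A published MINOS fit therefore implies $|\A^{C(0)}_{31}|<8\times10^{-20}$~MeV at 90\% C.L., 300 times below the reactor value, apart from narrow periodic windows that conflict with OPERA or IceCube DeepCore data. From the OPERA appearance samples and an assumed lower bound on the beam spectrum, we also derive an inequality that holds in matter and to all orders in LIV. It limits the eight energy-dependent parameters of the reactor fit to below $4\times10^{-23}$, four to six orders of magnitude under their fitted values. In the flavor basis it improves 27 sidereal limits of MINOS by factors of about 20 to 400.
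\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Lorentz symmetry underlies both the Standard Model and general relativity, and a theory that joins them may break it slightly. The Standard Model Extension (SME) lists the operators that such Lorentz invariance violation (LIV) would leave at low energy~\cite{CK}. Neutrino oscillations are sensitive to them because a tiny energy splitting builds up a phase over a long baseline~\cite{KM}.

Anisotropic coefficients are usually sought through a sidereal modulation. MINOS~\cite{MINOSFD,MINOSND} and IceCube~\cite{IC40} reached the level of $10^{-23}$~GeV in this way for real CPT-odd $\mu\tau$ coefficients, and SNO searched for an annual modulation~\cite{SNO}. The components symmetric about the Earth's axis, which we call static, give no sidereal signal. Their accelerator and reactor limits are much weaker, of order $10^{-20}$~GeV (CPT-odd) and $10^{-20}$ (CPT-even) at best~\cite{MiniBooNE,KatoriSpitz,Tables}. The strong atmospheric limits of IceCube~\cite{IC18} and KM3NeT~\cite{ORCA} assume isotropy and do not carry over directly to anisotropic coefficients~\cite{Hilding}. Astrophysical flavor ratios are very sensitive to LIV that changes the mixing matrix~\cite{Telalovic}, but not to LIV that is diagonal in the mass basis. Charged leptons give only indirect information, through gauge invariance~\cite{Crivellin}.

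Lin, Ren and Tang~\cite{LRT} studied this static, mass-diagonal case. They fitted twelve parameters, one at a time, to Double Chooz, RENO and Daya Bay data. The best of them, $\A^{C(0)}_{31}=2.43\times10^{-17}$~MeV, lowered $\chi^2$ by 3.67 and brought the experiments into closer agreement.

In this work we test that result and bound all twelve parameters with time-integrated long-baseline data. We build on two earlier ideas. D\'iaz, Kosteleck\'y and Mewes estimated the reach of long-baseline beams in perturbation theory~\cite{DKM}. D\'iaz pointed out that CPT-odd coefficients correspond to nonstandard interactions (NSI)~\cite{Diaz}. Perturbation theory is not enough here, since the reactor best fits give long-baseline phases of tens of radians or more. We therefore derive bounds that hold for phases of any size. No simulation is performed, and every number follows from the stated inputs and formulas.

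Section~\ref{sec:theory} gives the oscillation formalism. Section~\ref{sec:method} describes the experimental inputs and the method. Section~\ref{sec:results} presents the limits, and Section~\ref{sec:conclusion} concludes. The derivations are in the appendices.

\section{\label{sec:theory}Anisotropic Lorentz invariance violation at long baselines}

The Hamiltonian of Ref.~\cite{LRT} is
\begin{equation}\label{eq:H}
\mathcal H=\sum_{i=2,3}\Big(\frac{\Delta m^2_{i1}}{2E}+\Delta\gamma_{i1}\Big)|i\rangle\langle i|+V|e\rangle\langle e| ,
\end{equation}
where $\langle\alpha|i\rangle=U_{\alpha i}$ is the PMNS matrix and $V$ is the matter potential. For each splitting,
\begin{equation}\label{eq:gamma}
\Delta\gamma=(a^\mu p_\mu-c^{\mu\nu}p_\mu p_\nu)/E ,
\end{equation}
where $a$ and $c$ are differences of diagonal SME coefficients. The sign of $a$ is reversed for antineutrinos.

In the Sun-centered frame $p_\mu=E(1,-\hat{\bm p})$, with $\hat{\bm p}=(\sin\theta\cos\psi,\sin\theta\sin\psi,\cos\theta)$. Here $\theta\equiv\theta^{\rm LIV}$ is the angle between the beam and the Earth's axis, and $\psi$ is the sidereal phase. Dropping the terms independent of direction, as in Ref.~\cite{LRT}, we have
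\begin{widetext}
\begin{equation}\label{eq:expansion}
\begin{aligned}
\Delta\gamma={}&(\A^{C(0)}+\A^{C(1)}E)\cos\theta+\B^{C}E\cos2\theta\\
&+{\rm Re}\Big\{\big[(\A^{S(0)}+\A^{S(1)}E)\sin\theta+\B^{S}E\sin2\theta\big]e^{-i\psi}+\B^{Q}E\sin^2\theta\,e^{-2i\psi}\Big\}.
\end{aligned}
\end{equation}
\end{widetext}
The static parameters are $\A^{C(0)}=-a^Z$, $\A^{C(1)}=2c^{TZ}$ and $\B^C=(c^{XX}+c^{YY}-2c^{ZZ})/4$. The rotating ones are $\A^{S(0)}=-(a^X+ia^Y)$, $\A^{S(1)}=2(c^{TX}+ic^{TY})$, $\B^S=-(c^{XZ}+ic^{YZ})$ and $\B^Q=(c^{YY}-c^{XX})/2-ic^{XY}$. We bound only moduli, so sign conventions do not matter.

The two kinds of parameter act differently. A bar will denote the average over $\psi$. If a phase has a static part $\Phi$ and one harmonic of amplitude $z$, then
\begin{equation}\label{eq:Bessel}
\overline{\cos[\Phi+z\cos(m\psi+\psi_0)]}=J_0(z)\cos\Phi .
\end{equation}
Such averages are familiar from neutrinos coupled to ultralight fields~\cite{Krnjaic}. A rotating parameter thus damps the oscillation at second order and does not shift it. Reference~\cite{LRT} represented the $S$-type terms by constant phase shifts. We treat them as the amplitudes in Eq.~(\ref{eq:expansion}).

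The LIV phase over a baseline $L$ is $\delta=\Delta\gamma L$. For the $\A^C$ parameters it depends on the geometry only through
\begin{equation}\label{eq:DZ}
\Delta Z=L\cos\theta=R\,(\sin\lambda_{\rm det}-\sin\lambda_{\rm source}),
\end{equation}
where $R=6371$~km and $\lambda$ is the latitude. The reactor best fit amounts to $0.12$~rad per km of $\Delta Z$. The three reactor experiments have $|\Delta Z|$ of about 1~km or less, whereas the beams below have hundreds of km.

We also consider LIV in the flavor basis, where $\Delta\gamma_{i1}=0$ and $h|\beta\rangle\langle\mu|+{\rm h.c.}$ is added to $\mathcal H$, with $\beta=e$ or $\tau$. Here $h$ is the right side of Eq.~(\ref{eq:gamma}) with the coefficients $(a_L)_{\beta\mu}$ and $(c_L)_{\beta\mu}$. For a single coefficient, $h$ is a constant complex phase times a real function, and $\delta$ denotes $2L$ times that function. We call the four cases the $31$, $21$, $\mu\tau$ and $e\mu$ sectors.

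\section{\label{sec:method}Analysis details}

\subsection{MINOS experiment}

The NuMI beam travels 735~km from Fermilab ($41.83^\circ$N) to Soudan ($47.82^\circ$N). Equation~(\ref{eq:DZ}) gives $\Delta Z=472$~km and $\cos\theta=0.64$.

MINOS fitted its $\nu_\mu$ and $\bar\nu_\mu$ spectra jointly to two-flavor oscillations with an NSI term $\pm\varepsilon_{\mu\tau}V\sigma_x$~\cite{MINOSNSI}. With $\Delta m^2$ and the mixing angle free, the best fit had maximal mixing, and
\begin{equation}\label{eq:eps}
-0.20<\varepsilon_{\mu\tau}<0.07\quad(90\%~{\rm C.L.}).
\end{equation}
At maximal mixing the fitted probability is
\begin{equation}\label{eq:PMINOS}
P_{\mu\mu}=1-\sin^2\Big(\frac{\Delta m^2L}{4E}\pm\varepsilon_{\mu\tau}VL\Big).
\end{equation}
This is periodic in $\varepsilon_{\mu\tau}$, and we read Eq.~(\ref{eq:eps}) as the allowed part of one period.

\subsection{OPERA experiment}

The CNGS beam travels from CERN ($46.24^\circ$N) to Gran Sasso ($42.45^\circ$N). It has $L=730.5~{\rm km}=3.70\times10^{21}~{\rm GeV}^{-1}$, $\Delta Z=-301$~km and $\cos\theta=-0.412$.

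OPERA found ten $\nu_\tau$ candidates over a background of $2.0\pm0.4$~\cite{OPERAtau}. The expected signal was $N_0=6.8$, with a 20\% error, for $P_{\mu\tau}=\sin^2(b_0/E)$ and $b_0=2.314$~GeV. This corresponds to $\Delta m^2=2.5\times10^{-3}~{\rm eV}^2$. The Poisson 90\% C.L. limit for ten events is $10+5.4$. We add the systematic errors to this margin in quadrature, so that the limit on the signal $N$ solves
\begin{equation}
(N-8)^2=5.4^2+1.28^2\,[(0.2N)^2+0.4^2].
\end{equation}
The solution is $N=14.6$, and hence $N/N_0<2.2$. We denote by $w_\tau(E)$ the normalized true-energy spectrum of the $N_0$ expected events.

For $\nu_e$ appearance OPERA published the model-independent limit $\int w_eP_{\mu e}\,dE<3.5\times10^{-3}$ at 90\% C.L.~\cite{OPERAe}. The weight $w_e$ is the product of flux, cross section and efficiency, normalized on 0--40~GeV. LIV could lower two of the subtracted backgrounds. The 0.7 events from $\tau\to e$ decays are equivalent to a probability of about $3\times10^{-4}$. Disappearance of the 0.9\% intrinsic $\nu_e$ component offsets up to about 3\% of a signal. To cover both effects we relax the limit to $4\times10^{-3}$.

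We make two assumptions. The exposure, collected over five years, is taken to be uniform in $\psi$. For $15\le E/{\rm GeV}\le30$ we take
\begin{equation}\label{eq:floor}
w_\tau\ge\frac{6~{\rm GeV}}{E^2},\qquad w_e\ge\frac{0.015}{\rm GeV}.
\end{equation}
These lower bounds are not digitized from the OPERA response, and are chosen to be conservative. The beam spans about 5--35~GeV with a mean of 17~GeV~\cite{OPERAbeam,OPERAe}, yet each bound accounts for only about a fifth of its normalized spectrum. The remainder can only add events and is discarded. All our OPERA limits are conditional on these assumptions.

\subsection{IceCube DeepCore experiment}

DeepCore observes upgoing atmospheric neutrinos at the South Pole, so it samples a continuum of $\Delta Z$. Between 6 and 56~GeV it sees a $\nu_\mu$ deficit that depends on energy and is largest at 24--32~GeV. The fitted amplitude is compatible with maximal mixing, and the pattern fixes $\Delta m^2_{32}$ to 7\%~\cite{DeepCore}. We use only the existence of this pattern.

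\subsection{Statistical method}

As in Refs.~\cite{LRT,Tables}, one coefficient is nonzero at a time. The standard parameters may take any values with
\begin{equation}\label{eq:ranges}
\begin{gathered}
|U_{e3}|\le0.155,\qquad 0.43\le\sin^2\theta_{23}\le0.60,\\
0.27\le|U_{e2}|^2\le0.34,\qquad 2|U_{e2}U_{\mu2}|\ge0.51 ,
\end{gathered}
\end{equation}
$\Delta m^2_{21}\le8.1\times10^{-5}~{\rm eV}^2$ and $|\Delta m^2_{3j}|\le2.59\times10^{-3}~{\rm eV}^2$, in either ordering. These are approximately the global $3\sigma$ ranges~\cite{NuFIT}. For crustal rock we take a constant $V\le1.1\times10^{-13}$~eV. At OPERA this gives $v\equiv VL\le0.41$ and $|\Delta m^2_{3j}|L/4\le b\equiv2.4$~GeV.

Let $\langle\cdot\rangle$ be the uniform average over 15--30~GeV. Define the norm $\|F\|^2=\langle\overline{|F|^2}\rangle$ and the evolution matrix $S=e^{-i\mathcal HL}$. Since $\sin^2(b_0/E)\le(b_0/E)^2$,
\begin{equation}
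\frac{N}{N_0}=\int\frac{w_\tau\overline{P}_{\mu\tau}\,dE}{\sin^2(b_0/E)}\ge\frac{90~{\rm GeV}^2}{b_0^2}\|S_{\tau\mu}\|^2 .
\end{equation}
Likewise $4\times10^{-3}\ge0.225\,\|S_{e\mu}\|^2$. At 90\% C.L. the two samples therefore give
\begin{equation}\label{eq:norms}
\|S_{\tau\mu}\|\le0.362,\qquad\|S_{e\mu}\|\le0.134 .
\end{equation}

Appendix~\ref{app:A} bounds these amplitudes from below, with three flavors and matter included. In each sector the result is
\begin{equation}\label{eq:master}
\big\langle\overline{\cos(\delta+\phi_0)}\big\rangle\ge C
\end{equation}
for some constant $\phi_0$. In the $31$, $21$ and $\mu\tau$ sectors, $C=0.546$ and $|\phi_0|\le0.23$. In the $e\mu$ sector, $C=0.864$ and $\phi_0=0$. No expansion in $\delta$ is made. Each sector uses a single sample, so no confidence levels need to be combined.

\section{\label{sec:results}Numerical results}

\begin{table*}[t]
\centering
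\begin{tabular}{c|cc|cc}
\hline\hline
& \multicolumn{2}{c|}{$ij=21$} & \multicolumn{2}{c}{$ij=31$}\\
Parameter & Reactor best fit & Limit & Reactor best fit & Limit\\
\hline
$|\A^{C(0)}_{ij}|$ [MeV] & $7.44\times10^{-20}$ & $8.1\times10^{-19}\,^*$ & $2.43\times10^{-17}$ & $8\times10^{-20}\,^\dagger$\\
$|\A^{C(1)}_{ij}|$ & $2.69\times10^{-18}$ & $3.7\times10^{-23}$ & $3.44\times10^{-18}$ & $3.7\times10^{-23}$\\
$|\B^{C}_{ij}|$ & $2.92\times10^{-17}$ & $2.3\times10^{-23}$ & $3.00\times10^{-17}$ & $2.3\times10^{-23}$\\
$|\A^{S(0)}_{ij}|$ [MeV] & $1.17\times10^{-17}$ & $4.3\times10^{-19}$ & $1.88\times10^{-17}$ & $4.3\times10^{-19}$\\
$|\A^{S(1)}_{ij}|$ & $3.34\times10^{-18}$ & $1.9\times10^{-23}$ & $7.70\times10^{-19}$ & $1.9\times10^{-23}$\\
$|\B^{S}_{ij}|$ & $2.21\times10^{-18}$ & $2.4\times10^{-23}$ & $2.50\times10^{-17}$ & $2.4\times10^{-23}$\\
$|\B^{Q}_{ij}|$ & -- & $2.1\times10^{-23}$ & -- & $2.1\times10^{-23}$\\
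\hline\hline
\end{tabular}
\caption{\label{tab:mass}Limits at 90\% C.L. and the best fits of Ref.~\cite{LRT}. The entry marked $\dagger$ comes from MINOS, and its periodic copies are treated in the text. The other limits come from OPERA. An asterisk marks the half-width of a window whose periodic copies we have not excluded.}
\end{table*}

\begin{table*}[t]
\centering
\begin{tabular}{c|c|cc|c}
\hline\hline
Coefficient & $g$ & $e\mu$ & $\mu\tau$ & Earlier accelerator limit\\
\hline
$a_L^Z$ [GeV] & 0.412 & $1.8\times10^{-22}\,^*$ & $4.1\times10^{-22}\,^*$ & $\gtrsim10^{-20}$\\
$c_L^{TZ}$ & 0.824 & $4.0\times10^{-24}$ & $9.1\times10^{-24}$ & $\gtrsim10^{-20}$\\
$c_L^{ZZ}$ & 0.245 & $1.4\times10^{-23}$ & $3.1\times10^{-23}$ & $\gtrsim10^{-20}$\\
\hline
$a_L^X,\ a_L^Y$ [GeV] & 0.911 & $1.2\times10^{-22}$ & $2.2\times10^{-22}$ & $2.2\times10^{-20}$\\
$c_L^{TX},\ c_L^{TY}$ & 1.822 & $2.6\times10^{-24}$ & $4.8\times10^{-24}$ & $9.0\times10^{-23}$\\
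$c_L^{XZ},\ c_L^{YZ}$ & 0.751 & $6.2\times10^{-24}$ & $1.2\times10^{-23}$ & $1.1\times10^{-21}$\\
$c_L^{XY},\ (c_L^{XX}-c_L^{YY})/2$ & 0.830 & $5.6\times10^{-24}$ & $1.1\times10^{-23}$ & $2.2\times10^{-21}$\\
\hline\hline
\end{tabular}
\caption{\label{tab:flavor}OPERA limits at 90\% C.L. on the moduli of flavor-basis coefficients, valid for any complex phase. The angular factor $g$ multiplies the coefficient in $h$. For $c_L^{ZZ}$ we set $c_L^{XX}=c_L^{YY}=-c_L^{ZZ}/2$. The earlier static limits are for $e\mu$~\cite{MiniBooNE,Tables}. The earlier rotating limits, at 99.7\% C.L., are for $e\mu$ and the imaginary parts of $\mu\tau$~\cite{MINOSND}. Asterisks are as in Table~\ref{tab:mass}.}
\end{table*}

We begin with $\A^{C(0)}_{31}$. In the two-flavor approximation used by MINOS, Eq.~(\ref{eq:H}) gives
\begin{equation}\label{eq:Pmumu}
P_{\mu\mu}=1-\sin^22\theta_{23}\sin^2\Big(\frac{\Delta m^2L}{4E}\pm\frac{\A^{C(0)}_{31}\Delta Z}{2}\Big).
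\end{equation}
At maximal mixing this equals Eq.~(\ref{eq:PMINOS}) with $\A^{C(0)}_{31}\cos\theta=2\varepsilon_{\mu\tau}V$, at every energy and for both $\nu_\mu$ and $\bar\nu_\mu$. The likelihoods then coincide, and Eq.~(\ref{eq:eps}) gives a half-width of at most $2(0.20)V/0.64=6.9\times10^{-20}$~MeV.

Away from maximal mixing we match the $\sigma_x$ terms. The two Hamiltonians then differ by $\frac12\Delta\gamma_{31}\cos2\theta_{23}\,\sigma_z$. The probability is even in the total $\sigma_z$ component, which is itself proportional to $\cos2\theta_{23}$. The mismatch is thus of relative order $\cos^22\theta_{23}\le0.04$, and we allow 15\% for it. Including the periodicity, we obtain
\begin{equation}\label{eq:windows}
\big|\A^{C(0)}_{31}-k\A_*\big|<8\times10^{-20}~{\rm MeV}\quad(90\%~{\rm C.L.})
\end{equation}
for some integer $k$, where $\A_*=2\pi/\Delta Z=2.63\times10^{-18}$~MeV. This excludes 94\% of every period. The reactor best fit lies at $9.25\,\A_*$ and is excluded.

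Reactor data cannot tell that point from the nearby windows, so $k\ne0$ must be examined. At OPERA the window $k$ has $|\delta|=2\pi|k|(301/472)\pm0.12$. For $|k|=1$ and 2 the central values are 2.28 and 1.73 away from the nearest multiple of $2\pi$. Equation~(\ref{eq:master}) allows at most 1.23, so these windows are excluded.

For $|k|\ge3$ we have $|\A^{C(0)}_{31}|\ge7.8\times10^{-18}$~MeV, and the phase at DeepCore varies rapidly with the zenith angle $\theta_z$. Appendix~\ref{app:C} shows that $P_{\mu\mu}$, averaged over $\cos\theta_z<-1/4$, is then constant to within $\pm0.02$ at all energies above 6~GeV. The observed oscillation minimum could not occur. This step is a comparison with a gross feature of the data, and we assign it no confidence level. It leaves only $k=0$,
\begin{equation}\label{eq:main}
\big|\A^{C(0)}_{31}\big|<8\times10^{-20}~{\rm MeV}.
\end{equation}

For the other parameters we solve Eq.~(\ref{eq:master}) in Appendix~\ref{app:B} and divide by $L$ and the angular factor in Eq.~(\ref{eq:expansion}). The factors are $|\cos\theta|=0.412$, $|\cos2\theta|=0.661$, $\sin\theta=0.911$, $|\sin2\theta|=0.751$ and $\sin^2\theta=0.830$. For example,
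\begin{equation}
|\A^{C(1)}_{ij}|\le\frac{0.055}{0.412\times3.70\times10^{21}}<3.7\times10^{-23}.
\end{equation}
Table~\ref{tab:mass} lists the results. No distant window survives when the phase depends on energy or time. Eleven of the twelve reactor best fits exceed the limits, and the eight energy-dependent ones do so by factors from $4\times10^4$ to $10^6$. The twelfth, $\A^{C(0)}_{21}$, did not improve the reactor fit.

These limits leave no visible effect in the $31$ sector at short-baseline reactors. For $L\le2$~km and $E\le12$~MeV, each static $31$ parameter gives $|\delta|<8.2\times10^{-4}$. The survival probability changes by at most $\frac12|\delta|\sin^22\theta_{13}<4\times10^{-5}$, while the Daya Bay error on $\sin^22\theta_{13}$ is $2.4\times10^{-3}$~\cite{DayaBay}. In the parabolic approximation, the gain in the fit of Ref.~\cite{LRT} is $3.67(2r-r^2)$, where $r$ is the ratio of $\A^{C(0)}_{31}$ to its best-fit value. Equation~(\ref{eq:main}) gives $|r|<0.0033$, so the gain falls from 3.67 to below 0.03. At the 53~km baseline of JUNO~\cite{JUNO}, this coefficient can shift the fast oscillation by no more than 0.022~rad.

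Table~\ref{tab:flavor} gives the flavor-basis results. They improve the static $e\mu$ limits by a factor of about 50 or more. They also improve all 27 limits that MINOS derived from its near detector, by factors of about 20 to 400, which is far more than the difference in confidence level can explain. For the real part of $(a_L)^Z_{\mu\tau}$ the correspondence with NSI is exact at any mixing angle, and Eq.~(\ref{eq:eps}) narrows the central window to $3.5\times10^{-23}$~GeV.

We claim no advance for the real rotating $\mu\tau$ coefficients, where the limits of Refs.~\cite{MINOSFD,IC40} are comparable or stronger. The same holds for the rotating $31$ parameters, which are nearly equivalent to them.

\section{\label{sec:conclusion}Conclusion}

Static anisotropic LIV escapes sidereal searches, but it changes the spectra of beams that travel far along the Earth's axis. MINOS confines $\A^{C(0)}_{31}$ to windows of half-width $8\times10^{-20}$~MeV, and only the window around zero is compatible with OPERA and DeepCore. The limit is 300 times below the value favored by reactor data, so this coefficient does not account for the mild differences among Double Chooz, RENO and Daya Bay. OPERA limits each energy-dependent parameter of the model to below $4\times10^{-23}$. To our knowledge these are the strongest direct limits on the static mass-diagonal parameters $\A^{C(0)}_{31}$, $\A^{C(1)}_{ij}$ and $\B^C_{ij}$.

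The OPERA limits rest on Eq.~(\ref{eq:floor}), and the removal of the windows with $|k|\ge3$ carries no computed confidence level. Fits with the full detector responses would settle both points. A dedicated anisotropic analysis at a neutrino telescope~\cite{Hilding} should reach considerably smaller CPT-even coefficients.

\appendix

\section{\label{app:A}Lower bounds on the appearance amplitudes}

For Hermitian $\mathcal H=\mathcal H'+W$, the evolution matrices obey
\begin{equation}\label{eq:Duhamel}
S(\ell)=S'(\ell)-i\int_0^\ell S(\ell-y)\,W\,S'(y)\,dy .
\end{equation}
The same identity holds with $S$ and $S'$ exchanged under the integral. We write $S^0$ for the evolution with $V=0$. In each sector we show that $\|\sin[(\delta+\phi_0)/2]\|\le s$, which is Eq.~(\ref{eq:master}) with $C=1-2s^2$. We use $\|b/E\|\le0.114$ and $\Delta m^2_{21}L/4E\le0.005$ for $E\ge15$~GeV.

\emph{The $\mu\tau$ sector.} The LIV term commutes with the matter term, so without masses $|S_{\tau\mu}|=|\sin(\delta/2)|$. After a multiple of the identity is subtracted, the mass term has operator norm at most $b/(EL)$. By Eq.~(\ref{eq:Duhamel}) it changes the modulus of any amplitude by at most $b/E$. Hence $s=0.362+0.114=0.476$ with $\phi_0=0$, and $C\ge0.546$.

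\emph{The $31$ sector.} Put $\phi=\delta+\Delta m^2_{31}L/2E$. For $\alpha\ne\beta$,
\begin{equation}
S^0_{\beta\alpha}=U_{\beta3}U^*_{\alpha3}(e^{-i\phi}-1)+\xi_{\beta\alpha},
\end{equation}
where the solar term satisfies $|\xi_{\beta\alpha}|\le0.005$. Along the whole path, therefore, $|S^0_{e\mu}|\le M_\mu$ and $|S^0_{\tau e}|\le M_\tau$, with $M_\alpha=0.31|U_{\alpha3}|+0.005$. Unitarity gives $M_\mu M_\tau\le0.0503$.

Equation~(\ref{eq:Duhamel}) with $W=V|e\rangle\langle e|$ first gives $|S_{\tau e}(\ell)|\le M_\tau(1+V\ell)$. A second application gives
\begin{equation}
|S_{\tau\mu}-S^0_{\tau\mu}|\le v(1+v/2)M_\mu M_\tau\le0.025 .
\end{equation}
Since $2|U_{\tau3}U_{\mu3}|\ge0.95$, it follows that
\begin{equation}
|S_{\tau\mu}|\ge0.95\,|\sin(\phi/2)|-0.030 .
\end{equation}
Choose $\phi_0=\frac12\Delta m^2_{31}L\langle1/E\rangle$. With $\langle1/E\rangle=\ln2/(15~{\rm GeV})$ we have $|\phi_0|\le0.23$. Replacing $\phi$ by $\delta+\phi_0$ changes the norm of the sine by at most $b\,\|1/E-\langle1/E\rangle\|\le0.023$. Thus $s=(0.362+0.030)/0.95+0.023<0.476$.

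\emph{A two-level estimate.} The remaining sectors need the following bound. Let $f(y)=\sin(y/2)/y$ and $\Omega_t^2=\delta^2-2tqv\delta+t^2v^2$, with $|q|\le1$ and $0\le t\le1$. Then for all real $\delta$,
\begin{equation}\label{eq:Rabi}
|\delta f(\Omega_1)|\ge|\sin(\delta/2)|-0.64\,v|q|-0.064\,v^2 .
\end{equation}
To prove this, note that $|\delta f(\Omega_0)|=|\sin(\delta/2)|$ and $f'(y)=-j_1(y/2)/4$, where $j_1$ is the spherical Bessel function. With $x=\Omega_t/2$ we have $|\delta|\le2x+v$, so
\begin{equation}
\Big|\delta\frac{df}{dt}\Big|\le\frac{|j_1(x)|}{x}\Big[\frac{v|q|}{2}\Big(x+\frac v2\Big)^2+\frac{tv^2}{4}\Big(x+\frac v2\Big)\Big].
\end{equation}
Now use $|xj_1|\le1.07$, $|j_1|\le0.44$, $|j_1/x|\le1/3$ and $v\le0.41$. The right side is at most $0.64\,v|q|+0.128\,tv^2$. Integration over $t$ gives Eq.~(\ref{eq:Rabi}).

\emph{The $e\mu$ sector.} Without masses this is a two-level problem, and $|S_{e\mu}|=|\delta f(\Omega_1)|$ with $q=0$. The masses again contribute at most $b/E$. Hence $s=0.134+0.011+0.114<0.26$ with $\phi_0=0$, and $C\ge0.864$.

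\emph{The $21$ sector.} Take $W=(\Delta m^2_{31}/2E)|3\rangle\langle3|$. We absorb the solar phase into $\delta$, which changes $|\sin(\delta/2)|$ by at most 0.005. Then $\mathcal H'$ acts only in the plane spanned by $|e\rangle$ and $|2\rangle$. Solving this two-level problem gives
\begin{equation}
|S'_{e\mu}|=2|U_{e2}U_{\mu2}|\,|\delta f(\Omega_1)|,\qquad q=1-2|U_{e2}|^2 .
\end{equation}
Here $|q|\le0.46$, so the subtracted terms in Eq.~(\ref{eq:Rabi}) total at most 0.132.

For $V=0$ the state $|3\rangle$ is an eigenvector of both $\mathcal H$ and $\mathcal H'$. Treating the matter term with Eq.~(\ref{eq:Duhamel}) therefore gives $|S_{e3}(\ell)|\le|U_{e3}|(1+V\ell)$ and $|S'_{3\mu}|\le|U_{\mu3}|+v|U_{e3}|\le0.84$. It follows that
\begin{equation}
|S_{e\mu}-S'_{e\mu}|\le\frac{2b}{E}|U_{e3}|\Big(1+\frac v2\Big)(0.84)\le0.32\,\frac bE .
\end{equation}
Thus $s=(0.134+0.037)/0.51+0.132+0.005<0.476$, with $\phi_0=0$.

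\section{\label{app:B}Limits on the LIV phase}

A single coefficient gives one of four forms of $\delta$. We treat $C=0.546$ and give the $e\mu$ values in parentheses. The slope $\kappa$ is in ${\rm GeV}^{-1}$.

\emph{Constant $\delta$.} The distance from $\delta$ to the nearest multiple of $2\pi$ is at most $\arccos C+|\phi_0|<1.23$ $(0.53)$.

\emph{Static $\delta=\kappa E$.} With $y=7.5|\kappa|$, Eq.~(\ref{eq:master}) reads
\begin{equation}
\frac{\sin y}{y}\cos(3y\pm\phi_0)\ge C .
\end{equation}
For $y\ge1.8$ we have $|\sin y|/y<0.542$, so the inequality fails. For $y<1.8$ the argument of the cosine is below 5.63. The cosine reaches 0.546 only if this argument is below 0.994 or above 5.28. In the second case $y>1.68$, and the product is below $0.60\times0.80<C$. Only the central lobe remains, and $|\kappa|\le(\arccos C+|\phi_0|)/22.5<0.055$ $(0.024)$.

\emph{Rotating, with constant amplitude $z$.} By Eq.~(\ref{eq:Bessel}) we need $J_0(z)\ge C$. Beyond its first zero $J_0$ never exceeds 0.31. Hence $z<1.44$ $(0.76)$.

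\emph{Rotating, with amplitude $\kappa E$.} We need $\langle J_0(\kappa E)\rangle\ge C$. Some energy in the window must satisfy the previous bound, so $\kappa<0.096$ $(0.051)$. In this range the average decreases with $\kappa$. At $\kappa=0.064$ it equals 0.539, which gives $\kappa<0.064$. In the $e\mu$ sector all arguments are below 1.84, where $J_0$ is concave. Jensen's inequality then gives $J_0(22.5\kappa)\ge C$, so $\kappa<0.034$.

\section{\label{app:C}Averaging of the atmospheric oscillation}

At the South Pole put $u=-\cos\theta_z$, so that $L=2Ru$ and $|\Delta Z|=2Ru^2$. The production height adds a nearly constant term to $\Delta Z$ and does not affect the argument. Equation~(\ref{eq:Pmumu}) becomes $P_{\mu\mu}=1-\frac12\sin^22\theta_{23}(1-\cos\Phi)$, with
\begin{equation}
\Phi(u)=2R\Big[\frac{\Delta m^2}{2E}\,u\pm\A^{C(0)}_{31}u^2\Big].
\end{equation}
For $|k|\ge3$ we have $|\A^{C(0)}_{31}|>0.039~{\rm km}^{-1}$. For $E\ge6$~GeV we have $|\Delta m^2|/2E<0.0011~{\rm km}^{-1}$. On $1/4\le u\le1$ the LIV splitting is far above the matter potential, so there is no resonance and three-flavor corrections are of order $|U_{e3}|^2$.

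On this range $\Phi'$ is monotonic and $|\Phi'|>230$. Integration by parts (van der Corput's lemma) gives $|\int e^{i\Phi}du|\le2/230$ on every subinterval.

Let $\rho(u)$ be the normalized angular distribution of unoscillated events at fixed energy. We take it to have a single maximum, at most three times its mean, so that $\rho\le4$. Each set $\{u:\rho(u)>t\}$ is then an interval, and integration over $t$ gives
\begin{equation}
\Big|\int_{1/4}^1\rho\,e^{i\Phi}du\Big|\le\frac{2\times4}{230}<0.035 .
\end{equation}
The averaged $P_{\mu\mu}$ therefore differs from $1-\frac12\sin^22\theta_{23}$ by less than 0.02 at every energy above 6~GeV.

\end{document}
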